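\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Roughening and a second phase transition in the elliptic deformation of the sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sn-Gordon model joins the sine- and sinh-Gordon theories through a Jacobi elliptic potential with parameter $m$. Truncated renormalization-group equations predict a single transition, of Berezinskii-Kosterlitz-Thouless type. We study the model on the square lattice without truncation. We prove that it has a pinned and a rough phase for every $m<1$ and every amplitude, and that any frequency above the predicted critical one is rough at small amplitude. We also prove that the predicted phase diagram is incomplete. For $m>1/2$ the pinned region contains a second transition, at which a reflection symmetry breaks and the number of pure phases per period changes from one to two. Its critical coupling at small amplitude is obtained explicitly as a function of $m$.
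\end{abstract}

\maketitle

\section{Introduction}

The phases available to a two-dimensional scalar theory depend strongly on the symmetries of its potential. The periodic sine-Gordon (sG) theory has a Berezinskii-Kosterlitz-Thouless (BKT) transition, located at $\beta^2=8\pi$ for small amplitude. The convex sinh-Gordon theory has a single phase. Defenu, Bacs\'o, M\'ari\'an, N\'andori and Trombettoni \cite{source} connected the two by the sn-Gordon (snG) potential
\begin{equation}
V(\varphi)=u\,\frac{\mathrm{cn}(\beta\varphi,m)}{\mathrm{dn}^2(\beta\varphi,m)},
\end{equation}
which is $u\cos\beta\varphi$ at $m=0$ and $u\cosh\beta\varphi$ at $m=1$. They used the linearized and the single-mode functional renormalization group (RG). They concluded that for $m<1$ the critical points are of BKT type, with
\begin{equation}\label{bkt}
\beta_c^2=8\pi F^2,\qquad F=\frac{2K(m)}{\pi}={}_2F_1\!\left(\tfrac12,\tfrac12;1;m\right),
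\end{equation}
and that higher harmonics leave this picture unchanged. Recent lecture notes also expect an sG-like phase structure \cite{notes}. Khare and Saxena \cite{KS} constructed the classical kinks and observed that the classical minima split for $m>1/2$. They did not consider fluctuations.

Much is known rigorously about the undeformed models. Fr\"ohlich and Spencer established the rough phase \cite{FS}. It was later followed down to $\beta^2=8\pi$ at small activity \cite{MK,DH,Falco}, and Yang proved screening at small $\beta$ \cite{Yang}. For the discrete Gaussian model, Lammers proved sharpness of the transition \cite{Lammers}, and a recent preprint obtains the universal effective coupling $8\pi$ at roughening \cite{OAI}. The last two works use correlation inequalities for integer heights. The usual Ginibre inequalities do not apply to the snG potential, whose Fourier coefficients alternate in sign.

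The aim of this paper is to determine the phases of the lattice snG model with all harmonics kept. Our main result is that, for $m>1/2$, the model has a second transition. As $u\to0$ it lies at
\begin{equation}\label{main}
\beta_2^2(m,u)=\frac{4\pi\,t_c(m)\,F^2}{\ln(1/u)},
\end{equation}
up to a factor $1+o(1)$. Here $t_c(m)$ is the unique positive root of
\begin{equation}\label{tc}
\sum_{n\ge0}(-1)^n\,\frac{(2n+1)^3\,e^{-(2n+1)^2t/2}}{\cosh[(2n+1)\pi K'/2K]}=0,\qquad K'=K(1-m).
\end{equation}
The field is pinned on both sides of this transition, so it is not of BKT type. Competing harmonics are known to produce such transitions in multi-frequency sG theories, from form-factor and numerical studies \cite{DM,Toth}. To our knowledge, none has been identified in the snG model. We also prove that roughening occurs for all $m<1$ and $u>0$, and that Eq.~(\ref{bkt}) bounds its location from above as $u\to0$. We do not prove the matching lower bound.

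Section II solves the linearized flow with all harmonics. Section III states the theorems and derives the rough phase from two limiting models. Section IV treats the pinned phases, and Section V summarizes the results.

\section{Linearized RG flow with all harmonics}

Throughout, $0\le m<1$. We rescale to period $2\pi$ by setting
\[
\theta=\frac{\beta\varphi}{F},\qquad g=\frac{\beta^2}{F^2},\qquad v(\theta)=\frac{\mathrm{cn}(F\theta,m)}{\mathrm{dn}^2(F\theta,m)}.
\]
Since $v(\theta+\pi)=-v(\theta)$, we may take $u>0$. For a periodic function $f$, write $f_t=e^{t\partial_\theta^2/2}f$.

The linearized flow $(2+k\partial_k)\tilde V_k=-\partial_\varphi^2\tilde V_k/4\pi$ of Ref.~\cite{source} is solved by $\tilde V_k=u(\Lambda/k)^2v_t$ with $t=(g/2\pi)\ln(\Lambda/k)$. The function $\mathrm{cn}/\mathrm{dn}^2$ is the derivative of $\mathrm{sd}$. For $m>0$, the Fourier series of $\mathrm{sd}$ \cite{BF} therefore gives
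\begin{equation}\label{fourier}
v_t(\theta)=\sum_{n\ge0}(-1)^nc_n\,e^{-(2n+1)^2t/2}\cos(2n+1)\theta,\qquad
c_n=\frac{\pi^2(2n+1)}{2K^2\sqrt{m(1-m)}\,\cosh[(2n+1)\pi K'/2K]}.
\end{equation}
In particular, Eq.~(\ref{tc}) is the condition $v_t''(0)=0$.

\begin{lemma}\label{minima}
The global minima of $v_t$ are $\pi\pm a(t)$ modulo $2\pi$, with $0\le a(t)<\pi/2$. If $m\le1/2$, then $a\equiv0$, and we put $t_c=0$. If $m>1/2$, Eq.~(\ref{tc}) has exactly one positive root $t_c$, and $a(t)>0$ exactly when $t<t_c$. The minima are non-degenerate unless $m\ge1/2$ and $t=t_c$.
\end{lemma}

\pf Direct differentiation gives
\begin{equation}\label{vprime}
v'=F\,\mathrm{sn}\,\frac{2m-1-m\,\mathrm{sn}^2}{\mathrm{dn}^3}.
\end{equation}
The function $v_t'$ solves the heat equation. It is odd about $0$ and even about $\pi/2$. For $m\le1/2$ it is initially negative on $(0,\pi)$, and the claims follow from the maximum principle and Hopf's lemma.

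Let $m>1/2$. By Eq.~(\ref{fourier}), $v_t'(\pi/2)=-\sum_n(2n+1)c_ne^{-(2n+1)^2t/2}<0$. Hence $v_t'$ has $2+4j$ zeros on the circle, where $j$ counts those in $(0,\pi/2)$. At $t=0$ there are six simple zeros, and for large $t$ there are two.

The number of zeros is non-increasing in $t$ and drops whenever there is a multiple zero \cite{Angenent}. It therefore drops exactly once, at a time $t_c$, and all zeros are simple at other times.

For $t>t_c$ we have $v_t'<0$ on $(0,\pi)$ and $v_t''(0)<0$, so $\pi$ is the only minimum. By continuity and analyticity, $\pi$ is also the only minimum at $t_c$.

For $t<t_c$, the function $v_t'$ changes sign once in $(0,\pi/2)$, at a point $a$. Then $v_t''(0)>0$, and the local minima are $0$ and $\pi\pm a$. The maximum principle gives $v_t>0$ on $(-\pi/2,\pi/2)$. Thus $v_t(0)>0>-v_t(a)=v_t(\pi\pm a)$. \qed

The two ends of the curve $t_c(m)$ are explicit. Equation~(\ref{vprime}) gives $v''(0)=(2m-1)F^2$, and $v''''(0)=-3F^4$ at $m=1/2$. Hence
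\[
t_c\simeq\frac{2(2m-1)}{3F^2}\qquad(m\downarrow1/2).
\]
For $m\to1$, put $y=e^{-4t}$. By Jacobi's identity, Eq.~(\ref{tc}) becomes
\[
1-27y+125y^3-\dots=\prod_{n\ge1}(1-y^n)^3\,\Big(1-24\sum_{n\ge1}\frac{ny^n}{1-y^n}\Big)=0.
\]
The last factor is monotone and vanishes at $y\approx0.0373$. Thus $t_c\to0.822\ldots$ as $m\to1$.

At small $g$ the linearization fails near $(\Lambda/k)^2=1/u$, that is, near $t=(g/4\pi)\ln(1/u)$. Equating this time with $t_c$ suggests Eq.~(\ref{main}). The rest of the paper proves it, using only Lemma~\ref{minima} and Eq.~(\ref{fourier}) from this section.

\section{The lattice snG model and its limiting cases}

\subsection{Definitions and results}

On a torus of side $L=2^n$, consider the weight $e^{-S}$ with
\begin{equation}\label{action}
S=\frac1{2g}\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2+u\sum_xv(\theta_x).
\end{equation}
Configurations are taken modulo a global shift by $2\pi$. The weight is invariant under the reflection $\theta\to2\pi-\theta$. A \emph{state} $\langle\cdot\rangle$ is any limit point of these measures as $n\to\infty$.

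The torus measure is the limit, as $\epsilon\to0$, of the one with $-\Delta$ replaced by $-\Delta+\epsilon$. It therefore satisfies Gaussian domination and the chessboard estimate \cite{FSS,FILS,Biskup}. The former gives tightness, uniform Gaussian tails for height differences, and
\[
W(x):=\langle(\theta_0-\theta_x)^2\rangle\le\frac g\pi\ln|x|+Cg.
\]
A state is \emph{pinned} if $W$ is bounded. It is \emph{rough} if $W(x)\ge c\ln|x|-C$ for some $c>0$.

Let $g_{\rm DG}$ be the roughening point of the discrete Gaussian model, which has the gradient term of Eq.~(\ref{action}) and $\theta_x\in2\pi\Z$. It is finite \cite{FS}. Published Monte Carlo data, which we do not use, give $g_{\rm DG}\approx1.18\times8\pi$ \cite{HP}.

\begin{theorem}\label{T1}
Let $0\le m<1$.

(a) For every $U$ there is $g_0(m,U)>0$ such that all states with $g\le g_0$ and $0<u\le U$ are pinned.

(b) All states with $g>g_{\rm DG}$ are rough, for every $u$.

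(c) For every $g_1>8\pi$ there is $u_0(m,g_1)>0$ such that all states with $g\ge g_1$ and $u\le u_0$ are rough, with $W(x)\ge(8-o(1))\ln|x|$.
\end{theorem}

\begin{theorem}\label{T2}
Fix $m<1$ and $U$. Take a sequence of couplings with $0<u\le U$ such that
\[
g\to0,\qquad \frac g{4\pi}\ln\frac1u\to t_0\in[0,\infty).
\]
If $m\ge1/2$, assume $t_0\ne t_c$. Far enough along the sequence, every state is pinned and the following holds.

(a) If $t_0<t_c$, the state is an equal mixture of two distinct translation-invariant, mixing Gibbs measures $\mu_\pm$. The reflection exchanges them, and $\mu_\pm(\sin\theta_0)\to\mp e^{-t_0/2}\sin a(t_0)\neq0$.

(b) Otherwise the state is a single mixing Gibbs measure, invariant under the reflection.
\end{theorem}

The order parameter $\sigma^2=\lim_{|x|\to\infty}\langle\sin\theta_0\sin\theta_x\rangle$ is thus positive in case (a) and exactly zero in case (b).

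Theorem~\ref{T2} gives the precise meaning of Eq.~(\ref{main}). Fix $m>1/2$, $\varepsilon\in(0,1)$ and $T>2$. By passing to subsequences, one finds that for all sufficiently small $u$
\begin{equation}\label{window}
\sigma^2>0\quad\text{if }\ 0<\beta^2\le(1-\varepsilon)\beta_2^2,\qquad
\sigma^2=0\quad\text{if }\ (1+\varepsilon)\beta_2^2\le\beta^2\le T\beta_2^2,
\end{equation}
and the field is pinned in both ranges.

One may also keep $u$ fixed, so that $t_0=0$. At small $\beta$ there are then two pure phases for $m>1/2$ and one for $m<1/2$. Hence three phases appear in the $(m,\beta^2)$ plane at every amplitude.

\subsection{Comparison inequalities}

Write $\theta(f)=\sum_xf_x\theta_x$. Let $\E_\alpha$ denote a centred Gaussian measure on finitely many sites, reweighted by $\prod_xe^{z\cos(\theta_x-\alpha_x)}$ with $0<z\le\infty$. The following inequalities are known \cite{Ginibre,MMP,RSD}. We include the short proof.

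\begin{lemma}\label{compare}
For all real $f$, $\alpha$ and $c$,
\[
\E_\alpha(\theta(f)+c)^2\ \ge\ \E_0\,\theta(f)^2\ \ge\ -2\ln\E_0\cos\theta(f).
\]
\end{lemma}

\pf Take independent fields $\theta\sim\E_0$ and $\theta'\sim\E_\alpha$, and put $\xi_\pm=(\theta'\pm\theta)/2$. Under the Gaussian part of the measure, $\xi_+$ and $\xi_-$ are independent and identically distributed. We have
\begin{align*}
\cos\theta_x+\cos(\theta_x'-\alpha_x)&=2\prod_\pm\cos(\xi_{\pm,x}-\alpha_x/2),\\
\cos\theta(f)-\cos(\theta'(f)+c)&=2\prod_\pm\sin(\xi_\pm(f)+c/2).
\end{align*}
Expanding the weight shows that the mean of the second line is a sum of squares. Scaling $(f,c)$ to zero gives the first inequality.

Now take $\alpha=0$ and $\Gamma(f)=\E_0\cos\theta(f)$. The same expansion shows that $\Gamma(f+f')\Gamma(f-f')$ is a positive semidefinite kernel in $(f,f')$. The Cauchy--Schwarz inequality gives $\Gamma(2f)\ge\Gamma(f)^4$. Hence $\Gamma(f)\ge\Gamma(2^{-n}f)^{4^n}$, which tends to $e^{-\E_0\theta(f)^2/2}$. The case $z=\infty$ is a limit. \qed

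We also use Ginibre's inequality in the following form \cite{Ginibre,FP}: $\E_0\theta(f)^2$ decreases when a non-negative quadratic form is added to the action. Both results pass to the massless torus as $\epsilon\to0$.

\subsection{The discrete Gaussian model}

Conditioned on all the values $\theta_x$ modulo $2\pi$, the snG measure is an $\E_\alpha$ with $z=\infty$. By Lemma~\ref{compare}, $W(x)$ is at least its discrete Gaussian value.

That value decreases if the field is forced to be constant outside two boxes of radius $|x|/4$ around $0$ and $x$. For $g>g_{\rm DG}$, the variance at the centre of a box of radius $n$ with zero boundary values is at least $c\ln n$ \cite{Lammers}. This proves Theorem~\ref{T1}(b).

\subsection{The sG model}

We use Falco's theorem \cite[Theorem 2.1]{Falco} with charge $1/4$. It concerns the lattice sG model with weight $e^{z\cos\theta_x}$ and small $z$. There is a coupling $g(z)$, tending to $8\pi$ as $z\to0$, at which
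\[
\big\langle\cos\tfrac14(\theta_0-\theta_x)\big\rangle\le C|x|^{-1/4}
\]
in the limit along a certain sequence of odd tori. By Lemma~\ref{compare}, $W_{\rm sG}(x)\ge8\ln|x|-C$ along these tori. By Ginibre's inequality the same holds for all larger $g$.

The choice of tori does not matter when $g>g(z)$. The covariance of height differences in a box with zero boundary values increases with the box to a translation-invariant limit. This limit increases with $g$ and is dominated by every torus limit. The free energy is the same for these boundary conditions and is convex in $1/g$. For all but countably many $g$, the two covariances therefore agree on single bonds. Their difference is a non-negative form, so it then vanishes. Comparing through one such coupling between $g(z)$ and $g$ gives the bound on $W_{\rm sG}$ for every torus limit.

Now fix $8\pi<g'<g_1$, choose $z$ with $g(z)<g'$, and put $s=(g_1-g')/9$. For $\epsilon\le1$ and $g\ge g_1$,
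\[
g(-\Delta+\epsilon)^{-1}\ge g'(-\Delta+\epsilon)^{-1}+s.
\]
The Gaussian field therefore splits into independent parts, $\theta=\theta'+\zeta+\xi$. Here $\theta'$ has coupling $g'$, and the $\xi_x$ are independent with variance $s$.

Integrating out $\xi$ replaces $e^{-uv}$ by $(e^{-uv})_s$. This function is the convolution of $e^{z\cos\theta}$ with the function $\nu$ whose Fourier coefficients are
\[
\hat\nu(n)=\frac{e^{-n^2s/2}\;\widehat{e^{-uv}}(n)}{I_n(z)}.
\]
We have $I_n(z)\ge(z/2)^{|n|}/|n|!$, and $|\widehat{e^{-uv}}(n)|\le e^{u\|v\|_\infty}-1$ for $n\neq0$. Hence $\sum_{n\ne0}|\hat\nu(n)|=O(u)$, and $\nu>0$ for small $u$.

Conditioned on $\zeta$, the law of $\theta'$ is then a mixture of measures $\E_\alpha$ with parameters $(g',z)$. Since $\langle\xi_x^2\rangle\le se^{2u\|v\|_\infty}$, Lemma~\ref{compare} and the triangle inequality give $\sqrt W\ge\sqrt{W_{\rm sG}}-C$. This proves Theorem~\ref{T1}(c).

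\section{Non-perturbative study of the pinned phases}

The broken phase is obtained from a Peierls argument for block averages, in the spirit of Ref.~\cite{GJS}. The harder part is to show that no further symmetry breaking occurs. For this we combine Sheffield's cluster swapping \cite{Sheffield}, on the metric graph of Lupu \cite{Lupu}, with two integration-by-parts identities.

Below, $0<\delta\le1/8$ is fixed and $g$ is small. Constants depend only on $m$, $U$, $\delta$ and, in Sec.~\ref{pure}, on $t_0$.

\subsection{Block variables}

Choose $\ell$, a power of two, such that
\begin{equation}\label{scales}
M:=u\ell^2e^{-t/2}\in[g^{-1/4},4g^{-1/4}),\qquad t:=\frac g{2\pi}\ln\ell .
\end{equation}
In the setting of Theorem~\ref{T2} this gives $t\to t_0$. Put $w_t=e^{t/2}v_t$. These functions, with $t\in[0,\infty]$, form a compact family in $C^3$. By Lemma~\ref{minima} their minima form one orbit of the symmetry group, so they depend continuously on $t$. Hence there is $c\in(0,1/2)$, independent of $t$, such that $w_t\ge\min w_t+2c$ at distance more than $\delta$ from the minima.

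Tile the lattice with closed squares $B$ of side $\ell$, called blocks. The torus has $N=L^2/\ell^2$ of them. Let $\rho_B$ be the exit distribution from $B$ of a random walk started at its centre. Define
\[
\Theta_B=\theta(\rho_B),\qquad
D_B=\max\Big\{\max_\lambda|\bar\theta_\lambda-\Theta_B|,\ \max_{x\in B}\frac{|\theta_x-\Theta_B|}{\ln\ell}\Big\},
\]
where $\bar\theta_\lambda$ runs over the averages along rows and columns of $B$. A block is \emph{good} if $D_B\le\delta$ and $\Theta_B$ is within $\delta$ of a global minimum of $v_t$. Otherwise it is \emph{bad}.

Let $\bar\theta_B$ be the average over $B$. Since $\rho_B\le C/\ell$, the discrete Poincar\'e, trace and effective-resistance inequalities give
\begin{equation}\label{poincare}
\ell^{-2}\sum_{x\in B}(\theta_x-\bar\theta_B)^2+(\Theta_B-\bar\theta_B)^2+D_B^2\le C\sum_{\langle xy\rangle\subset B}(\theta_x-\theta_y)^2 .
\end{equation}

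\begin{lemma}\label{chess}
Let $p=e^{-cM}$. For small $g$, uniformly in $0<u\le U$, every state and every finite set $A$ of blocks satisfy
\[
\Big\langle\prod_{B\in A}1_{\{B\ \rm bad\}}\,e^{MD_B}\Big\rangle\le p^{|A|}.
\]
\end{lemma}

\pf By the chessboard estimate, it suffices to take for $A$ all the blocks of a large torus. Let $\E_{\rm f}$ be the measure with $u=0$, which is a zero-mean free field plus a uniform constant. Put $X=u\sum_xv(\theta_x)$.

\emph{Short scales.} Write $\theta=\psi+\zeta$, where $\psi$ is independent of
\[
\zeta=\sqrt g\int_0^{\ell^2}e^{r\Delta/2}\,dW_r
\]
and $W$ is a family of independent Brownian motions. The part of $\zeta_x$ coming from $r\le s$ has variance
\[
\tau(s)=g\int_0^se^{r\Delta}(0,0)\,dr=\frac g{4\pi}\ln(1+s)+O(g).
\]
As in Ref.~\cite{LRV}, consider the martingale obtained by averaging $X$ over that part:
\[
X_s=u\sum_xv_{\tau(s)}\Big(\psi_x+\sqrt g\int_s^{\ell^2}(e^{r\Delta/2}dW_r)_x\Big).
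\]
We have $\|e^{s\Delta}\|\le1$ and $\|v_\tau'\|_\infty\le Ce^{-\tau/2}$. Its quadratic variation is therefore at most
\[
Cgu^2L^2\int_0^{\ell^2}e^{-\tau(s)}ds\le CgM^2N\le CN.
\]
It follows that $\E_{\rm f}\,e^{2|X-X_{\ell^2}|}\le e^{CN}$.

\emph{Long scales.} Since $\tau(\ell^2)=t+O(g)$,
\[
\Big|X_{\ell^2}-M\sum_Bw_t(\Theta_B)\Big|\le CM\,\Xi+CgMN,\qquad
\Xi=\sum_B\Big[D_B+|\zeta(\rho_B)|+\ell^{-2}\sum_{x\in B}|\psi_x-\psi(\rho_B)|\Big].
\]
The covariance of $\psi$ on non-constant modes is at most $g(-\Delta)^{-1}$, and that of $\zeta$ is at most $2g(-\Delta+\ell^{-2})^{-1}$. By Eq.~(\ref{poincare}), $\Xi$ has Lipschitz constant at most $C\sqrt{gN}$ as a function of the underlying standard Gaussian variables.

Each summand of $\Xi$ has mean at most $C\sqrt g$, for the following reasons.
\begin{itemize}
\item The variance of $\zeta(\rho_B)$ is at most $Cg$, by Eq.~(\ref{poincare}).
\item Each bond gradient of $\psi$ has variance at most $Cg/\ell^2$.
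\item The second term in $D_B$ is a maximum of $O(\ell^2)$ Gaussian variables of variance at most $Cg/\ln\ell$.
\item Two parallel line averages at distance $j$ differ by a variable of variance at most $gj/\ell$. Their maximum is controlled by Sudakov--Fernique comparison with Brownian motion.
\end{itemize}
Since $M\sqrt g\le4$, Gaussian concentration gives $\E_{\rm f}\,e^{\lambda M\Xi}\le e^{C_\lambda N}$ for each fixed $\lambda$.

\emph{Partition function.} Apply Jensen's inequality with the following trial measure. The non-constant modes have covariance $g(-\Delta+\ell^{-2})^{-1}$, and the constant mode is uniform on an interval of length $1/M$ around a minimum of $v_t$. For large $L$, its relative entropy with respect to $\E_{\rm f}$ is at most $CN$. The non-constant modes have single-site variance $t+O(g)$, so the mean of $X$ is at most $MN\min w_t+CN$. Thus
\[
\E_{\rm f}\,e^{-X}\ge e^{-MN\min w_t-CN}.
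\]

Finally, the definition of a bad block gives
\[
1_{\{B\ \rm bad\}}\,e^{MD_B}\,e^{-M[w_t(\Theta_B)-\min w_t]}\le e^{-2cM}e^{(1+1/\delta)MD_B}.
\]
Combining these bounds by the Cauchy--Schwarz inequality, the expectation in the lemma is at most $e^{-2cMN+CN}\le p^N$. \qed

\subsection{The pinned phase}\label{pinned}

Put $\omega_B=0$ on good blocks and $\omega_B=1+\lfloor D_B\rfloor$ on bad ones. For integers $n_B\ge1$, Lemma~\ref{chess} gives
\begin{equation}\label{weights}
\Pb(\omega_B=n_B\ \text{for all }B\in A)\le p^{\sum n_B}.
\end{equation}
A \emph{defect} $\gamma$ is a maximal set of bad blocks connected through sides or corners. Its weight is $\omega(\gamma)=\sum_{B\in\gamma}\omega_B$. Its \emph{hull} consists of $\gamma$ and the blocks it encloses, and has at most $\omega(\gamma)^2$ blocks.

Counting connected sets shows that a given block lies in a defect of weight $n$ with probability at most $(Cp)^n$. Therefore
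\[
Y_B=\sum_{\gamma:\,B\in{\rm hull}(\gamma)}\omega(\gamma)
\]
has all moments, and $\Pb(Y_B>0)\le Cp$. The blocks with $Y_B=0$ are good. They form an infinite set, connected through sides, that contains circuits around every finite region.

Two good blocks sharing a full row or column have $|\Theta_B-\Theta_{B'}|\le2\delta$. Minima in different periods are more than $\pi$ apart. Hence all blocks with $Y_B=0$ select the same period. We fix the global shift by requiring this period to be $(0,2\pi)$, and call the resulting law of the real-valued field $\mu$.

The normalization is unaffected by changing finitely many $\theta_x$, so $\mu$ is a Gibbs measure. It is also unaffected by moving the block grid by one lattice unit. Indeed, the circuits ensure that some block has $Y_B=0$ both before and after the move, and the two copies of this block share a row or a column. Thus $\mu$ is invariant under all translations and under the reflection.

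The oscillation of $\theta$ on a block is at most $2D_B\ln\ell$. The selected period can change only across a defect whose hull contains the block. Crossing these nested defects one at a time gives
\begin{equation}\label{height}
\max_{x\in B}|\theta_x-\pi|\le C(1+Y_B)\ln\ell .
\end{equation}
So $\mu$ has all moments and $W(x)\le4\mu(\theta_0^2)$. This proves Theorem~\ref{T1}(a).

Now turn to Theorem~\ref{T2}. In case (a), take $\delta<a(t_0)/4$. The same argument shows that the blocks with $Y_B=0$ are either all near $\pi+a(t)$ or all near $\pi-a(t)$. These are translation-invariant tail events, exchanged by the reflection. Conditioning on them defines Gibbs measures $\mu_\pm$ with $\mu=(\mu_++\mu_-)/2$.

Let $\mu_*$ denote one of $\mu_\pm$ in case (a), and $\mu$ in case (b). Let $\theta_*$ be the corresponding minimum of $v_t$. It remains to show that $\mu_*$ is mixing and to compute $\mu_\pm(\sin\theta_0)$.

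\subsection{Two replicas}

Take independent fields $\theta^1,\theta^2$ with law $\mu$. From now on defects and $Y_B$ are defined using $\omega_B=\omega_B^1+\omega_B^2$. Equation~(\ref{weights}) then holds with $2p$ in place of $p$, and Eq.~(\ref{height}) holds for both fields.

Put $\eta=\theta^1-\theta^2$. Extend $\eta$ along the bonds by independent Brownian bridges of variance $2g$ per unit length. A \emph{cluster} is a connected component of $\{\eta\neq0\}$.

At fixed $\theta^1+\theta^2$, the potential is even in each $\eta_x$. By the reflection principle, changing the sign of $\eta$ on a finite cluster therefore preserves any Gibbs measure of the pair \cite{Sheffield,Lupu}. This \emph{swap} exchanges $\theta^1$ and $\theta^2$ on the cluster.

\begin{lemma}\label{unique}
Almost surely there is at most one infinite cluster.
\end{lemma}

\pf Positive clusters have the finite-energy property. By the Burton--Keane argument \cite{BK}, $\eta+2\pi k$ has at most one infinite positive cluster for each $k\in\Z$. The same holds for negative clusters. It remains to exclude one infinite cluster of each sign.

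On the torus, give pairs modulo a common $2\pi$ shift the infinite measure $e^{-S(\theta^1)-S(\theta^2)}$, divided by the squared partition function. This measure is invariant under the swap of any cluster. On local events where some $\eta_x$ is bounded, it converges to the sum over $k$ of the laws of $(\theta^1+2\pi k,\theta^2)$.

Suppose infinite clusters of both signs coexist with positive probability. Then for some $x$, $y$ and $R$, the following event has limiting mass bounded below uniformly in $n$: $0<\eta_x<R$, $\eta_y<0$, and the clusters of $x$ and $y$ both leave the box of radius $n$.

Swap the cluster of $y$ on the torus. The image lies in the event that $0<\eta_x<R$ and that $x$ and $y$ belong to positive clusters which leave the box and are not connected inside it. Let $L\to\infty$ and then $n\to\infty$. For some $k$ this yields two infinite positive clusters with positive probability, a contradiction. \qed

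The next lemma shows that an infinite cluster cannot concentrate on defects, however small its density. Its proof is a greedy lattice animal estimate of the type in Ref.~\cite{CGGK}.

\begin{lemma}\label{animals}
Let $\Pb$ be the law of the pair, conditioned on any translation-invariant event of positive probability. Let $J$ be the set of blocks containing a vertex of the infinite cluster. Then
\[
\E[Y_B;B\in J]\le Cp^{1/5}\,\Pb(B\in J).
\]
\end{lemma}

\pf We first prove an almost sure statement, which survives the conditioning. As $k\to\infty$, uniformly over connected sets $A$ of $k$ blocks containing the origin,
\begin{equation}\label{greedy}
\sum_{B\in A}Y_B\le Cp^{1/5}k+o(k).
\end{equation}

By Eq.~(\ref{weights}), $r$ given blocks lie in distinct defects of weight at least $j$ with probability at most $p^{jr/2}$. Put $n_j=\lfloor p^{-j/5}\rfloor$. Suppose $n_j^2\le k$, and let $r=\lceil k/n_j\rceil$.

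Each $A$ is covered by a connected family of at most $Cr$ grid squares of side $n_j$. There are at most $e^{Cr}$ such families, and at most $(Cn_j^2)^r$ ways to choose $r$ blocks in one of them. The probability that some $A$ meets $r$ defects of weight at least $j$ is thus at most
\[
(Cn_j^2p^{j/2})^r\le e^{-r}\le e^{-\sqrt k}.
\]
By the Borel--Cantelli lemma, for large $k$ every $A$ meets at most $k/n_j$ such defects, for all $j$ with $n_j^2\le k$. Similarly, for large $k$ no defect within distance $k$ of the origin has weight above $\ln k$. Consequently
\[
\sum_{\gamma\cap A\neq\emptyset}\omega(\gamma)^3\le k\sum_{j\ge1}\frac{j^3}{n_j}+O(\sqrt k\,\ln^3k).
\]
Any other defect whose hull meets $A$ encloses the origin, and there are finitely many of those. This proves Eq.~(\ref{greedy}).

Now take $A$ to be the part of $J$ in a box of radius $n$, together with the boundary of the box and a segment from the origin to that boundary. This set is connected, and only $O(n)$ blocks were added. Divide Eq.~(\ref{greedy}) by the volume of the box, apply the ergodic theorem, and take expectations. \qed

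\subsection{The pure phases}\label{pure}

We begin with an exact counterpart of the flow of Section II. Let $o$ be the centre of $B$. Let $\rho_s$ be the law at time $s$ of the walk with generator $\Delta$, started at $o$ and stopped on the boundary of $B$. Let $k_s$ be its restriction to the interior, so that $\partial_s\rho_s=\Delta k_s$. Put
\[
\vartheta(s)=2g\int_0^s\|k_r\|_2^2\,dr,\qquad t'=\vartheta(\infty)=t+O(g).
\]
The last equality holds because $\vartheta(\infty)/g$ is the Dirichlet Green function of $B$ at $o$.

In a Gibbs measure with finite moments, integration by parts in a finitely supported direction $k$ reads
\begin{equation}\label{ibp}
\E[\partial_k\Phi]=\E\Big[\Phi\,\Big(\frac{\theta(-\Delta k)}g+u\sum_yk(y)v'(\theta_y)\Big)\Big].
\end{equation}
For a smooth periodic $f$, differentiate $\E f_{\vartheta(s)}(\theta(\rho_s))$ in $s$. Then use Eq.~(\ref{ibp}) with $k=k_s$ and $\Phi=f'_{\vartheta(s)}(\theta(\rho_s))$. The terms containing $f''$ cancel, leaving
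\begin{equation}\label{flow}
\E f_{t'}(\Theta_B)-\E f(\theta_o)=gu\int_0^\infty ds\ \E\Big[f'_{\vartheta(s)}(\theta(\rho_s))\sum_yk_s(y)\,v'(\theta_y)\Big].
\end{equation}
The integral $\int\|k_s\|_1ds$ is a mean exit time. Since $t$ is bounded, Eq.~(\ref{scales}) gives
\begin{equation}\label{small}
gu\int_0^\infty\|k_s\|_1\,ds\le Cgu\ell^2\le Cg^{3/4}.
\end{equation}

Taking $f=\sin$ yields $\mu_\pm(\sin\theta_o)=e^{-t'/2}\mu_\pm(\sin\Theta_B)+O(g^{3/4})$. With probability $1-O(p)$, $\Theta_B$ is within $\delta$ of $\pi\pm a(t)$. As $\delta$ is arbitrary, this gives the limit stated in Theorem~\ref{T2}(a).

\begin{lemma}\label{none}
Under $\mu_*\otimes\mu_*$ there is almost surely no infinite cluster, for $g$ small enough.
\end{lemma}

\pf Suppose otherwise. By the symmetry between the replicas, we may condition on the existence of an infinite positive cluster $I$. The conditioned measure $\Pb$ is translation invariant and Gibbs. By Lemma~\ref{unique}, all other clusters are finite. Put
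\[
d=\E[\eta_x;x\in I]>0.
\]
Swapping the finite clusters shows that, for any integrable local function $\Phi$,
\begin{equation}\label{couple}
\E\,\Phi(\theta^2)=\E\,\Phi(\theta^1-\eta1_I).
\end{equation}
We derive two incompatible bounds relating $d$ and $\Pb(B\in J)$.

\emph{Upper bound on $d$.} Equation~(\ref{ibp}) with $\Phi=1$, together with translation invariance, gives $\E v'(\theta^i_o)=0$. Apply Eq.~(\ref{flow}) with $f=v'$ to both replicas and subtract. The function inside the expectation on the right has Lipschitz constants in the variables $\theta_y$ whose sum is at most $C\|k_s\|_1$. Equations~(\ref{couple}) and (\ref{small}) therefore give
\begin{equation}\label{ward1}
\big|\E[v'_{t'}(\Theta_B^1)-v'_{t'}(\Theta_B^2)]\big|\le Cg^{3/4}d .
\end{equation}

By Lemma~\ref{minima} we can choose $\delta$ and $\kappa>0$, depending only on $m$ and $t_0$, such that $v''_{t'}\ge\kappa$ on $[\theta_*-\delta,\theta_*+\delta]$. Write $v'_{t'}=q+r$, where $q=v'_{t'}$ on this interval and $q$ continues with slope $\kappa$ outside it. By Eq.~(\ref{couple}),
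\[
\E[q(\Theta^1_B)-q(\Theta^2_B)]\ge\kappa d.
\]
The function $r(\Theta_B^i)$ vanishes when $Y_B=0$. By Eq.~(\ref{height}) it is always bounded by $CY_B\ln\ell$ in absolute value. The event $B\notin J$ contributes nothing to $\E[r(\Theta^1_B)-r(\Theta^2_B)]$, because on it we can swap all clusters meeting the vertices of $B$. Lemma~\ref{animals} and Eq.~(\ref{ward1}) now give
\begin{equation}\label{upper}
\kappa d\le Cg^{3/4}d+Cp^{1/5}\ln\ell\ \Pb(B\in J).
\end{equation}

\emph{Lower bound on $d$.} Choose $0\le\chi\le1$ equal to one on $B$, supported on $B$ and its eight neighbours, with $\|\Delta\chi\|_1\le C$. Extend $\chi$ linearly along bonds.

Let $h$ be the supremum of the real numbers $s$ such that $\eta>s\chi$ along some infinite self-avoiding path starting at a vertex of $B$. This variable has three properties:
\begin{itemize}
\item $h>0$ exactly when $B\in J$;
\item $h\le\max_{x\in B}\eta_x$;
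\item replacing $\eta$ by $\eta+s\chi$ replaces $h$ by $h+s$.
\end{itemize}
The function $\Phi=\min\{\max(h,0),\ln\ell\}$ depends only on the restriction of $\eta$ to $I$. Integrate by parts in the direction $(\chi/2,-\chi/2)$ for $(\theta^1,\theta^2)$, keeping the bridges fixed. This gives
\[
\Pb(0<h<\ln\ell)=\sum_x\E\Big[\Phi\,\Big(\frac{(-\Delta\chi)_x}{2g}\,\eta_x+\frac u2\chi_x\big[v'(\theta^1_x)-v'(\theta^2_x)\big]\Big)\Big].
\]
If $x\notin I$, swapping the cluster of $x$ preserves $\Phi$ and reverses the sign of the bracket. Only $x\in I$ contributes. The right side is therefore at most
\[
Cd\,(g^{-1}+u\ell^2)\ln\ell\le Cg^{-1}d\ln\ell.
\]

If $Y_B=0$, then $\max_B\eta\le2\delta(1+\ln\ell)<\ln\ell$. Hence $\{B\in J,\ Y_B=0\}\subset\{0<h<\ln\ell\}$. By Lemma~\ref{animals}, the event on the left carries at least half of $\Pb(B\in J)$. Thus
\begin{equation}\label{lower}
\Pb(B\in J)\le Cg^{-1}d\ln\ell .
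\end{equation}

Insert Eq.~(\ref{lower}) into Eq.~(\ref{upper}) and divide by $d$. Using $\ln\ell\le C/g$ and $p\le e^{-cg^{-1/4}}$, we obtain
\[
\kappa\le Cg^{3/4}+Cg^{-3}e^{-cg^{-1/4}/5}.
\]
This is false for small $g$. \qed

Finally, let $\Phi$ and $\Psi$ be bounded local functions. Their covariance under $\mu_*$ equals
\[
\tfrac12\,\E\big[(\Phi(\theta^1)-\Phi(\theta^2))(\Psi(\theta^1)-\Psi(\theta^2))\big].
\]
By swapping, only configurations in which a cluster joins the two supports contribute. By Lemma~\ref{none}, their probability tends to zero as the supports separate. Hence $\mu_*$ is mixing, and Theorem~\ref{T2} is proved.

\section{Summary}

We have studied the lattice snG model with no truncation of its potential. For every $m<1$ and every amplitude, the field is pinned at small $\beta$ and rough for $\beta^2>g_{\rm DG}F^2$. As $u\to0$, the rough region extends down to the value $8\pi F^2$ predicted in Ref.~\cite{source}.

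The pinned region is not a single phase. For $m>1/2$ it contains a phase with broken reflection symmetry and exactly two pure states per period. At small amplitude this phase ends at the coupling given by Eqs.~(\ref{main}) and (\ref{tc}), in the sense of Eq.~(\ref{window}). Beyond that coupling the symmetry is restored while the field remains pinned. A single-mode truncation cannot detect this, since one cosine has only one minimum per period. The new line is present at every sufficiently small $u>0$, and it moves towards $\beta=0$ only logarithmically as $u\to0$.

Three questions remain open. We have not shown that pinning persists for all $\beta^2<8\pi F^2$. We have not shown that the second transition is a single point inside the window left by Eq.~(\ref{window}). Nor have we determined its order, although the analogy with the double sG model \cite{DM} suggests the Ising universality class.

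\end{document}
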